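\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Map}{{\rm Map}}

\begin{document}

\title{Bernoulli actions and the volume of a box}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bowen and of Kerr and Li that the entropy of a Bernoulli action of a
countable sofic group, along any sofic approximation sequence, equals the entropy of the base.
Separated sets of models are counted by adding up the volumes of boxes in a finite power of the base.
One identity gives both the upper and the lower bound, whether the base has finite or infinite entropy.
There is no reduction to finite bases and no use of Stirling's formula.
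\end{abstract}

\maketitle

\section{Introduction}

Sofic measure entropy originates in Lewis Bowen's paper \cite{Bow10}, where it is defined in the presence of a
generating partition of finite entropy. Kerr and Li removed this hypothesis in \cite{KerLi11T}.
The basic computation of the theory is that the Bernoulli action of a countable sofic group $G$
over a standard base $(X,\mu)$ satisfies
\[
h_{\Sigma,\mu^G}(X^G,G)=H(\mu)
\]
for every sofic approximation sequence $\Sigma$. This is due to Bowen when $H(\mu)<\infty$
\cite[Thm.\ 8.1]{Bow10} and to Kerr and Li when $H(\mu)=\infty$ \cite{KerLi11B}.

The proof in \cite{KerLi11B} is a reduction to finite bases. To bound the entropy below by $H_\mu(\cQ)$ for a
finite partition $\cQ$ of $X$, one discretizes $X$ by a much finer partition $\cR$, takes the models supplied by
Bowen's theorem for $\cR$, and estimates by Stirling's formula how many of them look alike to $\cQ$.
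The most concise complete proof that we know of is Kerr's \cite[Sect.\ 4]{Ker13}, which follows the same
plan using a definition of entropy by partitions. It consists of a Stirling estimate for the upper bound,
a second, conditional Stirling estimate for the passage from $\cR$ to $\cQ$, and Bowen's lower bound for $\cR$.
The last of these itself has two steps: a second moment argument shows that a random labelling is
a good model, and the law of large numbers converts this into a count
(see \cite[Sect.\ 7.2]{Bow18}).

In this note we keep the second moment argument and replace everything else by the formula for the measure of
a product set. We realize the base inside the Cantor set. A model on $d$ points then determines a box in $X^d$
whose sides are atoms of $\cQ$, and two models are separated exactly when their boxes are disjoint.
If the information function of $\cQ$ is among the test functions in the definition of entropy, then the box of
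\emph{every} model has volume roughly $\exp(-dH_\mu(\cQ))$ (Lemma~\ref{L-boxes}). The total volume of these
boxes is at most $1$, which is the upper bound, and it tends to $1$ (Lemma~\ref{L-random}), which is the lower bound.
The partition $\cR$ never appears, and finite and infinite entropy are treated together
(Theorem~\ref{T-entropy}). The upper bound does not use independence, and so we also recover the
nonexistence of finite entropy generators when $H(\mu)=\infty$ (Theorem~\ref{T-generator})
without quoting any estimate from \cite{Bow10}.

Our contribution is this shortcut, and not the tools. The second moment argument is Bowen's
\cite[Sect.\ 8]{Bow10}. That random labellings are good models over any compact base is contained in Austin's
\cite[Lemma~5.11]{Aus16}, and we include a direct proof. Austin's paper, which bounds sofic entropy below by
covering numbers of measures and points out that this gives the right value for Bernoulli actions, is the closest
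in spirit to this one. Counting by volume is Shannon's way of counting typical sequences
\cite[Thm.\ 3.1.2]{CovTho06}, and clopen partitions are used to separate models in both
\cite{KerLi11B} and \cite[Sect.\ 3]{Ker13}.

It remains to fix notation and state the formula for entropy from which we start. Throughout, $G$ is a countable
sofic group with identity $e$, and $\Sigma=\{\sigma_i:G\to\Sym(d_i)\}_{i=1}^\infty$ is an arbitrary sofic
approximation sequence. Writing $[d]=\{1,\dots,d\}$, this means that $d_i\to\infty$ and that, for fixed $s,t\in G$,
all but $o(d_i)$ points $a\in[d_i]$ satisfy $\sigma_{i,st}(a)=\sigma_{i,s}\sigma_{i,t}(a)$ (multiplicativity) and,
if $s\neq t$, also $\sigma_{i,s}(a)\neq\sigma_{i,t}(a)$ (freeness).

Suppose that $G$ acts continuously on a compact metrizable space $Y$ and preserves a Borel probability
measure $\nu$. Let $\rho$ be a continuous pseudometric on $Y$ which is dynamically generating, meaning that
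$\sup_{s\in G}\rho(sy,sz)>0$ whenever $y\neq z$. Given a nonempty finite set $F\subseteq G$, a finite set
$L\subseteq C(Y)$, a $\delta>0$, and a map $\sigma:G\to\Sym(d)$, let $\Map_\nu(F,L,\delta,\sigma)$ be the set of
maps $\varphi:[d]\to Y$, called \emph{models}, such that
\begin{enumerate}
\item[(i)] $\frac1d\sum_{a=1}^d\rho\big(\varphi(\sigma_s(a)),s\varphi(a)\big)^2<\delta^2$ for all $s\in F$,
\smallskip
\item[(ii)] $\big|\frac1d\sum_{a=1}^d f(\varphi(a))-\nu(f)\big|<\delta$ for all $f\in L$.
\end{enumerate}
Two maps $\varphi,\psi:[d]\to Y$ are \emph{$\varepsilon$-separated} if $\rho(\varphi(a),\psi(a))\geq\varepsilon$
for some $a\in[d]$, and $N_\varepsilon(M)$ denotes the largest number of pairwise $\varepsilon$-separated maps in a
set $M$. The sofic measure entropy, which is an invariant of measure conjugacy \cite{KerLi11T}, is given by
\begin{equation}\label{E-definition}
h_{\Sigma,\nu}(Y,G)=\sup_{\varepsilon>0}\ \inf_{F,L,\delta}\ \limsup_{i\to\infty}\frac{1}{d_i}
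\log N_\varepsilon\big(\Map_\nu(F,L,\delta,\sigma_i)\big)
\end{equation}
with $\log 0=-\infty$ \cite[Prop.\ 3.4]{KerLi13}. This is the spatial form of the description of entropy that
serves as the starting point in \cite{KerLi11B}. We use no other fact about sofic entropy.

\section{Results}

For a standard probability space $(X,\mu)$, the group $G$ acts on $X^G$ by $(sy)_g=y_{s^{-1}g}$, and the
Bernoulli action with base $(X,\mu)$ is this action equipped with the product measure $\mu^G$. More generally,
we let $\nu$ denote any $G$-invariant probability measure on $X^G$ under which the coordinate $y_e$, and hence
every coordinate, has distribution $\mu$. We write $H_\mu(\cQ)=-\sum_{Q\in\cQ}\mu(Q)\log\mu(Q)$ for a countable
measurable partition $\cQ$, and $H(\mu)$ for the supremum of $H_\mu(\cQ)$ over the finite ones.

We may assume that $X$ is a closed subset of $\{0,1\}^\Nb$ on which $\mu$ has full support. Indeed $X$ is
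isomorphic to a Borel subset of $\{0,1\}^\Nb$, and since $G$ is countable, replacing this subset by the support of
$\mu$ alters $X^G$ only by invariant $\nu$-null sets. For $n\in\Nb$ let $\cQ_n$ be the partition of $X$ according to
the first $n$ digits, and let $\cQ_n(t)$ be the atom containing $t\in X$. The atoms are clopen and have positive measure.
As the partitions $\cQ_n$ increase and generate the Borel sets, every finite measurable partition
can be approximated in measure, atom by atom, by a coarsening of some $\cQ_n$. Hence
\begin{equation}\label{E-sup}
\sup_n H_\mu(\cQ_n)=H(\mu).
\end{equation}

For $y,z\in X^G$ put $\rho(y,z)=2^{-k}$ if $y_e$ and $z_e$ first differ in the $k$th digit, and $\rho(y,z)=0$ if
$y_e=z_e$. This is a dynamically generating continuous pseudometric, and it is the one we use in
\eqref{E-definition}. The information function
\[
I_n(y)=-\log\mu(\cQ_n(y_e))
\]
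is continuous on $X^G$, and $\nu(I_n)=H_\mu(\cQ_n)$. Finally, the \emph{box} of a map $\varphi:[d]\to X^G$ is
\[
B_n(\varphi)=\prod_{a=1}^d\cQ_n(\varphi(a)_e)\subseteq X^d ,
\]
and for a set $M$ of such maps we put $B_n(M)=\bigcup_{\varphi\in M}B_n(\varphi)$.

\begin{lemma}\label{L-boxes}
Let $M=\Map_\nu(F,L,\delta,\sigma)$, where $\sigma:G\to\Sym(d)$ and $L$ contains $I_n$. Then
\[
\mu^d(B_n(M))\exp\big(d(H_\mu(\cQ_n)-\delta)\big)\leq N_{2^{-n}}(M)\leq\exp\big(d(H_\mu(\cQ_n)+\delta)\big).
\]
\end{lemma}

\begin{proof}
We have $\rho(y,z)\geq2^{-n}$ if and only if $\cQ_n(y_e)\neq\cQ_n(z_e)$. So the boxes of two maps are disjoint if
the maps are $2^{-n}$-separated and equal otherwise. Thus $B_n(M)$ is a disjoint union of exactly
$N_{2^{-n}}(M)$ boxes $B_n(\varphi)$ with $\varphi\in M$. The volume of such a box is
\[
\mu^d(B_n(\varphi))=\exp\bigg(-\sum_{a=1}^d I_n(\varphi(a))\bigg),
\]
which by condition (ii) lies between $\exp(-d(H_\mu(\cQ_n)+\delta))$ and $\exp(-d(H_\mu(\cQ_n)-\delta))$.
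These volumes add up to $\mu^d(B_n(M))\leq1$, and both inequalities follow.
\end{proof}

For the product measure the boxes fill almost all of $X^d$. This is Bowen's second moment argument, with
labels drawn from $X$ itself as in \cite{Aus16}.

\begin{lemma}\label{L-random}
Fix $F$, $L$, $\delta$, and $n$, and let $M_i=\Map_{\mu^G}(F,L,\delta,\sigma_i)$. Then
$\mu^{d_i}(B_n(M_i))\to1$ as $i\to\infty$.
\end{lemma}

\begin{proof}
We suppress the index $i$. For $x\in X^d$ define $\varphi_x:[d]\to X^G$ by
\[
\varphi_x(a)_g=x_{\sigma_{g^{-1}}(a)} .
\]
The box $B_n(\varphi_x)$ contains the point $(x_{\sigma_e(a)})_{a\in[d]}$, and permuting coordinates preserves
$\mu^d$. It is therefore enough to show that $\varphi_x\in M$ with $\mu^d$-probability tending to $1$.

For $s\in F$, the coordinates of $\varphi_x(\sigma_s(a))$ and $s\varphi_x(a)$ at $e$ are $x_{\sigma_e\sigma_s(a)}$ and
$x_{\sigma_s(a)}$. By multiplicativity the two indices agree for all but $o(d)$ points $a$. So for large $i$
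condition (i) holds for every $x$.

For $f\in C(X^G)$ put $D_f(x)=\frac1d\sum_{a=1}^d f(\varphi_x(a))-\mu^G(f)$. By Chebyshev's inequality and the
finiteness of $L$, condition (ii) will hold with probability tending to $1$ once we show that
$\int|D_f|^2\,d\mu^d\to0$ for every $f$. Since $|D_f-D_{f'}|\leq2\|f-f'\|_\infty$, we may assume by uniform
approximation that $f$ depends only on the coordinates in a finite set $E\subseteq G$. Subtracting a constant,
we may also assume that $\mu^G(f)=0$. Then
\[
\int|D_f|^2\,d\mu^d=\frac{1}{d^2}\sum_{a,b=1}^d\int f(\varphi_x(a))\overline{f(\varphi_x(b))}\,d\mu^d(x).
\]
If the $2|E|$ points $\sigma_{g^{-1}}(a),\sigma_{g^{-1}}(b)$ for $g\in E$ are all distinct, then $f(\varphi_x(a))$ and
$f(\varphi_x(b))$ are independent with mean $\mu^G(f)=0$, and the term indexed by $(a,b)$ vanishes.
By freeness, only $o(d^2)$ pairs have a coincidence among the points coming from $a$ or among those
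coming from $b$. At most $|E|^2d$ pairs satisfy $\sigma_{g^{-1}}(a)=\sigma_{h^{-1}}(b)$ for some $g,h\in E$, because
$a$, $g$, and $h$ determine $b$. So the sum has $o(d^2)$ nonzero terms, each of modulus at most
$\|f\|_\infty^2$, and the integral tends to $0$.
\end{proof}

We can now prove the theorem of Bowen \cite{Bow10} and Kerr and Li \cite{KerLi11B}.

\begin{theorem}\label{T-entropy}
For every countable sofic group $G$, sofic approximation sequence $\Sigma$, and standard probability
space $(X,\mu)$,
\[
h_{\Sigma,\mu^G}(X^G,G)=H(\mu).
\]
Moreover, $h_{\Sigma,\nu}(X^G,G)\leq H(\mu)$ for every $G$-invariant probability measure $\nu$ on $X^G$
whose marginal at $e$ is $\mu$.
\end{theorem}

\begin{proof}
By monotonicity, the supremum in \eqref{E-definition} may be taken over $\varepsilon=2^{-n}$ for $n\in\Nb$, and for
each $n$ the infimum may be restricted to sets $L$ containing $I_n$ and to $\delta$ below any given positive bound.
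For such parameters the limit supremum is at most $H_\mu(\cQ_n)+\delta$ by Lemma~\ref{L-boxes}, and when $\nu=\mu^G$
it is at least $H_\mu(\cQ_n)-\delta$ by Lemmas~\ref{L-boxes} and \ref{L-random}. The infimum is thus at most
$H_\mu(\cQ_n)$, with equality when $\nu=\mu^G$. Now apply \eqref{E-sup}.
\end{proof}

We finish with the two applications given in \cite{KerLi11B}, both of which extend results of \cite{Bow10}.
The first is immediate from Theorem~\ref{T-entropy} and the conjugacy invariance of entropy.

\begin{theorem}\label{T-isomorphism}
Two Bernoulli actions of a countable sofic group with standard bases $(X_1,\mu_1)$ and $(X_2,\mu_2)$ can be
isomorphic only if $H(\mu_1)=H(\mu_2)$.
\end{theorem}

The second is deduced in \cite{KerLi11B} with the help of \cite[Prop.\ 5.3]{Bow10}. Here the inequality in
Theorem~\ref{T-entropy} takes the place of that result.

\begin{theorem}\label{T-generator}
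If $G$ is a countable sofic group and $(X,\mu)$ is a standard probability space of infinite entropy, then every
countable measurable partition $\cQ$ that generates the Bernoulli action on $(X^G,\mu^G)$ has
$H_{\mu^G}(\cQ)=\infty$.
\end{theorem}

\begin{proof}
Write $\cQ(y)$ for the atom containing $y$. Since $\cQ$ is generating, the map $y\mapsto(\cQ(g^{-1}y))_{g\in G}$ is a
measure conjugacy from the Bernoulli action to the shift on $(\cQ^G,\nu)$, where $\nu$ is the image of $\mu^G$.
The marginal of $\nu$ at $e$ has entropy $H_{\mu^G}(\cQ)$. The two parts of Theorem~\ref{T-entropy} then give
\[
\infty=h_{\Sigma,\mu^G}(X^G,G)=h_{\Sigma,\nu}(\cQ^G,G)\leq H_{\mu^G}(\cQ). \qedhere
\]
\end{proof}

\end{document}
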